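# Harnad duality and middle convolution by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamakawa extended Harnad duality, additive middle convolution and Katz's algorithm to systems with finite poles of any order. We give short proofs of all the results stated in the introduction of his paper, under the same hypotheses. The main step is to obtain his orbit theorem from one linear equation and Fitting's lemma. No invariant theory is used.

## 1. The theorem

### Definitions

Vector spaces are complex and finite-dimensional. A *system* on $V$ is a rational $\operatorname{End}V$-valued function $A(z)=S+A^0(z)$, with $S$ constant and $A^0(\infty)=0$. Its *rank* is $\dim V$. Isomorphism, written $\cong$, means constant conjugation. A system is *irreducible* if $V\ne0$ and no subspace other than $0,V$ is invariant under all its values. An irreducible constant system has rank one.

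A *realization* of $A$ is a tuple $(W,T,Q,P)$ with $T\in\operatorname{End}W$, $Q:W\to V$, $P:V\to W$ and
$$A^0=Q(z-T)^{-1}P.$$
It is *stable* if no nonzero $T$-invariant subspace lies in $\ker Q$ and no proper one contains $PV$. Note that $\operatorname{Res}_\infty A=-QP$.

Choose $f=\prod_t(z-t)^{k_t}$ of positive degree such that $fA^0$ is a polynomial. Put
$$R=\mathbb C[z]/(f),\qquad F=V\otimes R,\qquad G=\operatorname{Aut}_RF,\qquad a=fA^0\bmod f.$$
We identify $A^0$ with $a\in\operatorname{End}_RF$. Let $\varepsilon:R\to\mathbb C$, and likewise $\varepsilon:F\to V$, take the coefficient of $z^{\deg f-1}$ in the reduced representative. The pairing $\varepsilon(rr')$ on $R$ is nondegenerate. Hence so is the pairing $\operatorname{Tr}(\xi\eta)$ on $\operatorname{End}_RF$, where $\operatorname{Tr}=\varepsilon\circ\operatorname{tr}_R$.

The *canonical realization* is
$$W=F/\ker a,\qquad T=z,\qquad Pv=[v],\qquad Q[u]=\varepsilon(au).$$
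Splitting $R=\prod_t\mathbb C[z]/(z-t)^{k_t}$ turns this into Yamakawa's block-matrix definition. The *Harnad dual* and the *middle convolution* are
$$\operatorname{HD}A=T+P(\zeta-S)^{-1}Q,\qquad \operatorname{mc}_\alpha A=\operatorname{HD}(\operatorname{HD}A+\alpha).$$
Here and below, $\alpha,\beta$ are scalar rational functions vanishing at infinity.

Let $\mathbb O$ be the $G$-conjugacy class of $a$. It is a coadjoint orbit, with symplectic form
$$\omega_{\mathbb O}([\xi,a],[\eta,a])=\operatorname{Tr}(a[\xi,\eta]).\tag{1}$$
The group acts by conjugating principal parts, and $\operatorname{Tr}(a\xi)=\sum_t\operatorname{Res}_t\operatorname{tr}(A^0\xi)$. So neither $\mathbb O$ nor its form depends on $f$.

Let $G_S\subset GL(V)$ be the centralizer of $S$, with Lie algebra $\mathfrak g_S$. Define $\rho(A)\in\mathfrak g_S^*$ by
$$\rho(A)(Y)=\operatorname{Tr}(aY)=-\operatorname{tr}(Y\operatorname{Res}_\infty A).$$
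The *naive moduli space* of an irreducible system $A$ is
$$\mathcal M(A)=\{A'\in S+\mathbb O\ \text{irreducible}:\ \rho(A')\in G_S\cdot\rho(A)\}/G_S.$$
Its points are isomorphism classes, since any isomorphism between two such systems commutes with $S$.

Finally, $A$ *has a normal form at* $t$ if its principal part at $t$ is $G$-conjugate to a direct sum of blocks $\phi(z)+\Gamma/(z-t)$. Here $\phi$ is a scalar principal part without residue and $\Gamma$ is a constant matrix.

**Theorem** (Yamakawa [Y1], statements 1.2–1.7).

**(a)** *The canonical realization is a stable realization. Any two stable realizations of $A$ differ by an isomorphism of the spaces $W$.*

*Now let $A$ be irreducible and nonconstant.*

**(b)** *$\operatorname{HD}A$ is irreducible, and $\operatorname{HD}\operatorname{HD}A\cong A$.*

**(c)** *$\mathcal M(A)$ and $\mathcal M(-\operatorname{HD}A)$ are holomorphic symplectic manifolds, and $-\operatorname{HD}$ is a symplectomorphism between them.*

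**(d)** *$\operatorname{mc}_0A\cong A$. If $\operatorname{mc}_\alpha A$ has positive rank, then it is irreducible, $\operatorname{mc}_\beta\operatorname{mc}_\alpha A\cong\operatorname{mc}_{\alpha+\beta}A$ for every $\beta$, and $\operatorname{mc}_\alpha:\mathcal M(A)\to\mathcal M(\operatorname{mc}_\alpha A)$ is a symplectomorphism.*

**(e)** *Suppose that $S=0$, that $\operatorname{Res}_\infty A=0$, that $\mathcal M(A)$ is a point, and that $A$ has a normal form at each pole. Then finitely many operations*
$$A\mapsto\operatorname{mc}_{\lambda/\zeta}(A+\alpha)+\alpha,\qquad f\alpha\in\mathbb C[z],\quad\lambda=\operatorname{Res}_\infty\alpha,$$
*reduce $A$ to rank one.*

### Previous proofs and what is new

The duality comes from Adams–Harnad–Hurtubise [AHH] and Harnad [H]. The algorithm is due to Katz [Kz], and its additive Fuchsian form to Dettweiler–Reiter [DR].

The only proof of the whole theorem that I know is in [Y1]. The sequel [Y2] reproves stability using $R$-modules, but quotes uniqueness, duality and the orbit theorem from [Y1]. Adachi [Ad] proves a version of (b) for simple finite poles and diagonalizable $S$. Takemura [T] proves a version of (e) for poles of order at most two with semisimple leading terms. Arinkin [Ar] treats connections up to meromorphic gauge equivalence, with a different notion of rigidity.

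I claim no new idea for (a) and (b). Part (a) is Kalman's theorem on minimal realizations [K], and we give his argument in the notation of [Y2, §2.3]. Part (b) follows Yamakawa's plan, with a block calculation removed. The simplifications are in the three long steps of [Y1]:

| Step | Proof in [Y1] | Proof here |
|---|---|---|
| Orbit theorem, and hence (c) | Quiver invariant theory, a Poisson embedding, a dual pair, and irreducibility of moment-map fibres (§§3–4) | One linear equation and Fitting's lemma (Lemma 3) |
| Preservation of normal forms | Construction in the exact new rank, with explicit commutators (Lemma 6.12) | Construction in any rank, followed by cancellation (Lemma 4) |
| Katz's inequality | Exact centralizer dimensions and a multi-index estimate (Lemma 7.3) | One filtration, valid for all triangularizable principal parts (Lemma 5) |

The last argument adapts Arinkin's use of semiadditivity [Ar, §4.2]. The linear equation in Lemma 3 is a two-sided interpolation problem of the kind studied in [BGR]. For $T=0$, compare the mutual transitivity theorem in [SV].

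No result from these papers is assumed. Besides Schur's lemma and basic facts about group orbits, we use three textbook results.

* **Fitting.** For an endomorphism $e$ of a finite-length module and large $N$, the module is $\operatorname{im}e^N\oplus\ker e^N$, and $e$ is invertible on the first summand.
* **Krull–Schmidt.** A finite-length module is a direct sum of indecomposables, uniquely up to order and isomorphism.
* **Symplectic reduction** ([MW], in its holomorphic form). Let $H$ act freely and properly on a symplectic manifold, with equivariant moment map $\mu$. A nonempty fibre $L=\mu^{-1}(c)$ is a submanifold of codimension $\dim H$. The quotient map $L\to L/H_c=\mu^{-1}(Hc)/H$ is a submersion onto a symplectic manifold, whose form pulls back to the restriction of the given form.

The last result is what defines the symplectic structures in (c).

## 2. Realizations and duality

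If $f(T)=0$, we regard $W$ as an $R$-module with $z$ acting by $T$.

**Lemma 1.** *Suppose $f(T)=0$. Pairs of linear maps $(Q,P)$ correspond bijectively to pairs of $R$-linear maps*
$$F\xrightarrow{\ p\ }W\xrightarrow{\ q\ }F,\qquad\text{by}\quad P=p|_V,\quad Q=\varepsilon q.$$
*The pair realizes $A$ if and only if $qp=a$. It is stable if and only if $p$ is surjective and $q$ is injective. Moreover $\operatorname{Tr}(qp)=\operatorname{tr}(QP)$.*

*Proof.* The map $P$ has a unique $R$-linear extension $p$, and its image is $\mathbb C[T]PV$. Given $Q$, put
$$q(w)=f(z)\,Q(z-T)^{-1}w.$$
Since $z-T$ divides $f(z)-f(T)=f(z)$, this is a polynomial, and $\varepsilon q=Q$. The map $q$ is $R$-linear because $zq(w)-q(Tw)=f(z)Qw=0$ in $F$.

For any $R$-linear $q$ with $\varepsilon q=Q$ we have $\varepsilon(z^jq(w))=QT^jw$. By nondegeneracy, $q$ is determined by $Q$, and $\ker q=\bigcap_j\ker QT^j$. This gives the bijection and the stability criterion. Finally, $qp=fQ(z-T)^{-1}P$, which gives the other two assertions. ∎

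**Proof of (a).** The canonical realization corresponds to the factorization $F\twoheadrightarrow F/\ker a\hookrightarrow F$ of $a$, so it is stable. Given two stable realizations, enlarge $f$ so that it kills both $T$ and $T'$. Then $q$ and $q'$ are isomorphisms onto $aF$, and $q'^{-1}q$ carries $(T,Q,P)$ to $(T',Q',P')$. ∎

In particular, every stable realization satisfies $f(T)=0$ and can be used to compute $\operatorname{HD}A$.

Consider a sextuple $(V,W,S,T,Q,P)$. An *invariant pair* consists of an $S$-invariant $V_1\subset V$ and a $T$-invariant $W_1\subset W$ with $PV_1\subset W_1$ and $QW_1\subset V_1$. Call the sextuple *irreducible* if its only invariant pairs are $(0,0)$ and $(V,W)$. This condition is symmetric under $(V,S,Q)\leftrightarrow(W,T,P)$.

**Lemma 2.** *If $V\ne0$, the sextuple is irreducible if and only if $A=S+Q(z-T)^{-1}P$ is irreducible and its realization $(W,T,Q,P)$ is stable.*

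*Proof.* Expanding at infinity shows that $V_1$ is $A$-invariant exactly when it is invariant under $S$ and all $QT^jP$. This holds exactly when $V_1$ belongs to an invariant pair: one can take $W_1=\mathbb C[T]PV_1$. So $A$ is irreducible exactly when all invariant pairs have $V_1=0$ or $V_1=V$. Stability says that such pairs have $W_1=0$ or $W_1=W$, respectively. ∎

**Proof of (b).** The canonical sextuple is irreducible by Lemma 2, and $W\ne0$ because $A$ is nonconstant. By Lemma 2 with the two sides exchanged, $\operatorname{HD}A$ is irreducible and $(V,S,P,Q)$ is a stable realization of it. Computing the dual from this realization returns $A$. ∎

## 3. The orbit lemma

Fix $V,W,T$ with $f(T)=0$. The group $G$ acts on pairs by $g\cdot(q,p)=(gq,pg^{-1})$. This action preserves stability and conjugates $a=qp$. It also preserves the linear functional
$$\tau(X)=\operatorname{Tr}(qXp)=\operatorname{tr}(XPQ),\qquad X\in\operatorname{End}_RW=\mathfrak g_T.$$

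**Lemma 3.** *Two stable pairs $(q,p)$ and $(q',p')$ with $\tau=\tau'$ lie in the same $G$-orbit.*

*Proof.* We need an invertible solution $g\in\operatorname{End}_RF$ of the linear equation
$$(gq,\;p'g)=(q',\;p).\tag{2}$$

*There is a solution.* It suffices to show that every linear functional vanishing on all the left sides also vanishes on the right side. By the trace identity in Lemma 1, each functional has the form
$$(q_1,p_1)\mapsto\operatorname{Tr}(q_1u)-\operatorname{Tr}(vp_1),$$
where $u:F\to W$ and $v:W\to F$ are $R$-linear. If it vanishes on all $(gq,p'g)$, then $qu=vp'$. Since $q$ is injective, $u$ kills $\ker p'$. Since $p'$ is surjective, $u=Xp'$ for some $X\in\operatorname{End}_RW$, and then $v=qX$. The value of the functional at $(q',p)$ is therefore $\tau'(X)-\tau(X)=0$.

*There is an invertible solution.* Let $g$ solve (2). By symmetry there is $h$ with $hq'=q$ and $ph=p'$. Let
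$$F=I\oplus K=I'\oplus K'$$
be the Fitting decompositions for $hg$ and $gh$, with invertible parts $I$ and $I'$. Then $gI\subset I'$ and $hI'\subset I$, so $g:I\to I'$ is an isomorphism. By Krull–Schmidt, $K\cong K'$.

The identities $hgq=q$, $phg=p$ and $p'gh=p'$ give
$$qW\subset I,\qquad pK=0,\qquad p'K'=0.$$
Hence (2) remains true if we replace $g|_K$ by any isomorphism $K\to K'$. The new $g$ is invertible. ∎

## 4. The symplectomorphisms

**The manifolds.** Let $A$ be irreducible. The irreducible systems form an open subset of $S+\mathbb O$, on which $G_S/\mathbb C^*$ acts freely by Schur's lemma. To see that the action is proper, suppose that $A_i$ and $g_iA_ig_i^{-1}$ converge to irreducible systems. Scale each $g_i$ to have norm one. A subsequence converges to a nonzero intertwiner, which is invertible by Schur's lemma.

The moment map is $\rho$, up to a constant multiple of the trace. So $\mathcal M(A)$ is a symplectic reduction, with level set
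$$L(A)=\{A'\in S+\mathbb O\ \text{irreducible}:\ \rho(A')=\rho(A)\}.$$
By (1), adding $\alpha$ is a symplectomorphism $\mathcal M(A)\to\mathcal M(A+\alpha)$. Negation is an isomorphism $\mathcal M(A)\to\mathcal M(-A)$ that changes the sign of the form.

**Proof of (c).** Let $B=\operatorname{HD}A$, and let $x_0$ be the pair $(Q,P)$ of the canonical realization. Keep $S,T$ fixed and let $x=(Q,P)$ vary. Write
$$A_x=S+Q(z-T)^{-1}P,\qquad B_x=T+P(\zeta-S)^{-1}Q.$$
The functional $\tau$ of $x$ is $\rho(B_x)$. Consider the set
$$Z=\{x:\ \text{the sextuple is irreducible},\ \ \rho(A_x)=\rho(A),\ \ \rho(B_x)=\rho(B)\}.$$
Its definition is symmetric in the two sides. By Lemmas 2 and 3,
$$Z=\{x\in Gx_0:\ A_x\in L(A)\}.$$
The equivariant map of orbits $Gx_0\to S+\mathbb O$ is a surjective submersion. Hence $Z$ is a submanifold of the space of pairs, and $x\mapsto A_x$ gives a surjective submersion $\pi_A:Z\to\mathcal M(A)$.

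Let $\omega=\operatorname{tr}dQ\wedge dP=\operatorname{Tr}dq\wedge dp$. On vectors tangent to $Gx_0$,
$$\omega\big((\xi q,-p\xi),(\eta q,-p\eta)\big)=\operatorname{Tr}(qp\,[\xi,\eta]).$$
By (1), the form on $\mathcal M(A)$ therefore pulls back to $\omega|_Z$. By symmetry, $x\mapsto B_x$ gives a surjective submersion $\pi_B:Z\to\mathcal M(B)$, and the form on $\mathcal M(B)$ pulls back to the restriction of $\operatorname{tr}dP\wedge dQ=-\omega$.

By (a), each of $\pi_A$ and $\pi_B$ identifies two points exactly when their sextuples are isomorphic. The two submersions thus induce a biholomorphism $\mathcal M(A)\to\mathcal M(B)$. This map is $\operatorname{HD}$, and it changes the sign of the form. Compose it with negation. ∎

**Proof of (d).** The first claim is (b). If $\operatorname{mc}_\alpha A$ has positive rank, the irreducible system $B+\alpha$ is nonconstant. By (b), $\operatorname{mc}_\alpha A$ is irreducible and its dual is isomorphic to $B+\alpha$. This gives the composition law. Finally, $\operatorname{mc}_\alpha$ is the composite
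$$\mathcal M(A)\to\mathcal M(B)\to\mathcal M(B+\alpha)\to\mathcal M(\operatorname{mc}_\alpha A),$$
in which the form changes sign twice. ∎

**The orbit at infinity.** Yamakawa also writes $\mathcal M(A)$ as the irreducible part of the reduction of $\mathbb O\times\mathbb O_\infty$ by $GL(V)$ at zero. Here $\mathbb O_\infty$ is the coadjoint orbit, over $\mathbb C[y]/(y^2)$, of
$$A_\infty=-Sy^{-2}+Cy^{-1},\qquad C=\operatorname{Res}_\infty A.$$
To compare the two descriptions, use $GL(V)$ to fix $S$. The group elements preserving $S$ are $(1+y\xi)g$ with $g\in G_S$, and they send $C$ to $gCg^{-1}+[S,\xi]$. Since $[S,\operatorname{End}V]$ is the annihilator of $\mathfrak g_S$, the map $A'\mapsto(A'-S,A'_\infty)$ induces a holomorphic bijection of the quotients. On $L(A)$, its second component stays in one orbit of the abelian group $\{1+y\xi\}$, where the form (1) vanishes. So the bijection is a symplectomorphism.

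## 5. Katz's algorithm

**Lemma 4.** *Let $(W,T,Q,P)$ and $(W,T,Q',P')$ be stable realizations of systems $A$ and $A'$, possibly of different ranks. Suppose $P'Q'=PQ+\lambda$ with $\lambda\in\mathbb C$. If $A$ has a normal form at $t$, so does $A'$.*

*Proof.* Pass to the principal parts at $t$ and to the generalized $t$-eigenspace of $T$. We may then take $t=0$ and $f=z^k$.

Call the isomorphism class of $(W,T,\tau)$ the *invariant* of $A$. It is unchanged by the action of $G$ and by adding a zero direct summand to $A$. So we may assume that $A$ is a normal form. The invariant of $A'$ is $(W,T,\tau+\lambda\operatorname{tr})$.

We construct a normal form $\Lambda$, of some rank, with the same invariant as $A'$. A direct sum of stable realizations is stable, and for such a sum both $\tau(X)$ and $\operatorname{tr}X$ are sums over the diagonal blocks of $X$. So it suffices to treat one block $A=\phi+\Gamma/z$.

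* Suppose $\phi\neq0$ has pole order $d$, and compute with $f=z^d$. Then $a$ is invertible, so we can take $W=F$, $p=1$, $q=a$. We get $\tau(X)=\operatorname{Res}_0\operatorname{tr}(AX)$ and $\operatorname{tr}_WX=d\operatorname{tr}_VX(0)$. Take $\Lambda=A+d\lambda/z$.
* Suppose $\phi=0$, so that $T=0$. Define $Q'':W\to W\oplus W$ and $P'':W\oplus W\to W$ by
$$Q''w=(w,0),\qquad P''(w_1,w_2)=(PQ+\lambda)w_1+w_2.$$
This pair is stable and $P''Q''=PQ+\lambda$. Take $\Lambda=Q''P''/z$.

Add zero summands to make the ranks equal. Lemma 3 then shows that $A'\oplus0$ is $G$-conjugate to $\Lambda\oplus0$.

It remains to cancel the zero summand. Regard a principal part as the $R[s]$-module $F$, with $s$ acting by $a$. Then $G$-conjugacy is module isomorphism. Up to conjugacy, normal forms are exactly the direct sums of blocks $\phi+J/z$ with $J$ a single Jordan block. Such a block is indecomposable: an idempotent endomorphism $e$ satisfies $[e(0),J]=0$, so $e(0)$, and hence $e$, is $0$ or $1$. By Krull–Schmidt, the summand $A'$ is also conjugate to a direct sum of such blocks. ∎

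**Lemma 5.** *If $a$ is $G$-conjugate to an upper triangular matrix with diagonal entries $r_1,\dots,r_n\in R$, then*
$$\dim\mathbb O\ \ge\ \sum_{i=1}^n\operatorname{rank}_{\mathbb C}(a-r_i).$$

*Proof.* Let $v_1,\dots,v_n$ be a triangularizing $R$-basis of $F$. Let $E_i$ be the space of $\xi\in\operatorname{End}_RF$ that commute with $a$ and kill $v_1,\dots,v_i$. The map $\xi\mapsto\xi v_i$ embeds $E_{i-1}/E_i$ in $\ker(a-r_i)$. Sum over $i$, and use $E_n=0$ and $\dim\mathbb O=n\dim_{\mathbb C}F-\dim E_0$. ∎

**Proof of (e).** Let $n=\dim V\ge2$. It suffices to find one operation that lowers the rank to a positive number and preserves irreducibility and the four hypotheses in (e).

Since $\mathcal M(A)$ is a point and is the reduction of the irreducible part of $\mathbb O$ by $PGL(V)$ at zero, we have $\dim\mathbb O=2n^2-2$. Normal forms are triangularizable, so Lemma 5 gives $r\in R$ with
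$$m:=\operatorname{rank}_{\mathbb C}(a-r)<2n.$$
Represent $r$ by a polynomial of degree less than $\deg f$, and put $\alpha=-r/f$ and $\lambda=\operatorname{Res}_\infty\alpha$. The canonical realization $(W,T,Q,P)$ of $A+\alpha$ has
$$\dim W=m,\qquad QP=-\lambda.$$

The system $A+\alpha$ is irreducible of rank at least two, so its sextuple is irreducible and $W\ne0$. Since $S=0$, the pairs $(\ker P,0)$ and $(QW,W)$ are invariant. Hence $P$ is injective and $Q$ is surjective. Now $QP=0$ would force $m\ge2n$, so $\lambda\neq0$.

It follows that $\Pi=1+PQ/\lambda$ is a projector of rank $m-n<n$, and
$$\operatorname{HD}(A+\alpha)+\lambda/\zeta=T+\lambda\Pi/\zeta.$$
This system is irreducible of rank $m\ge n\ge2$, so $\Pi\ne0$. It has the stable realization $(V',0,P',Q')$, where $V'=\Pi W$, the map $P':V'\to W$ is the inclusion, and $Q'=\lambda\Pi:W\to V'$. Therefore
$$A':=\operatorname{mc}_{\lambda/\zeta}(A+\alpha)\cong Q'(z-T)^{-1}P'$$
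has rank strictly between $0$ and $n$.

We check the hypotheses for $A'+\alpha$.

* It vanishes at infinity, and $f(A'+\alpha)$ is a polynomial because $f(T)=0$.
* Its residue at infinity is $-Q'P'+\lambda=0$.
* It is irreducible and its moduli space is a point, by (d) and invariance under addition.
* The realization $(W,T,Q',P')$ is stable by Lemma 2, and $P'Q'=PQ+\lambda$. Addition preserves normal forms, so Lemma 4 gives a normal form at every pole.

Induction on $n$ completes the proof. ∎
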